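\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\Bi}{\mathrm{B}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\sol}{\mathrm{sol}}
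\newcommand{\perf}{\mathrm{perf}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{\bar k}
\newcommand{\Kb}{\bar K}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ul}{\underline}
\newcommand{\arr}{\longrightarrow}

\begin{document}

\title[The local Neukirch--Uchida problem]{The Neukirch--Uchida problem for the local Nori fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Romagny, Tonini and Zhang conjectured that a function field over a perfect field $k$ of characteristic $p$ is determined by its local Nori fundamental group. We prove this in every transcendence degree, including one, when $k$ is uncountable and has a finite extension of degree divisible by $p$. The largest solvable quotient of the group suffices, and we show that these are exactly the base fields over which it does. For global function fields we classify the solvable quotient: it remembers the $p$-primary torsion points of the Jacobian, as a Galois module, and nothing more.
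\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is a perfect field of characteristic $p>0$ and $\Gamma=\Gal(\kb/k)$. A \emph{function field} is a finitely generated extension of $k$ of positive transcendence degree, and a \emph{local} group scheme is a finite connected one. Romagny, Tonini and Zhang \cite{RTZ} associate with every extension $K/k$ a pro-local $k$-group scheme $\pi^\LL(K/k)$, its \emph{local Nori fundamental group}. It is characterized by the natural bijections
\[
\Hom_k(\pi^\LL(K/k),G)\simeq \Hl^1(K,G)\qquad (G \text{ local}).
\]
Thus it does for infinitesimal torsors what the absolute Galois group does for \'etale ones. By the theorems of Neukirch and Uchida, global fields are determined by their absolute Galois groups (see \cite{Uc77} for characteristic $p$). The following counterpart is proposed in \cite{RTZ}.

\begin{conj}[Romagny--Tonini--Zhang]
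If $K$ and $E$ are function fields over $k$ and the $k$-group schemes $\pi^\LL(K/k)$ and $\pi^\LL(E/k)$ are isomorphic, then $K$ and $E$ are $k$-isomorphic.
\end{conj}

They prove it when the isomorphism is already known to come from a map of fields. They also recover the groups $K^\perf/K$ and $(K^\perf)^*/K^*$ from $\pi^\LL(K/k)$, and point out that the difficulty is to connect addition with multiplication.

Our first result overcomes this difficulty. We write $\pi_K=\pi^\LL(K/k)$, and $\pi_K^\sol$ for its largest pro-solvable quotient.

\begin{mainthm}\label{thmI}
Assume that $k$ is uncountable and has a finite extension of degree divisible by $p$. Then the conjecture holds over $k$. More precisely, for all function fields $K,E$ over $k$ the natural map
\[
\Isom_k(K,E)\arr\Isom_k(\pi_E^\sol,\pi_K^\sol)
\]
has a canonical left inverse, compatible with composition.
\end{mainthm}

The theorem applies, for instance, to the perfect closure of $\F_q((s))$ and to its completion. The heart of the matter is transcendence degree one. Torsors under infinitesimal Heisenberg groups give a pairing on $K/K^p$. We show that the operators which have an adjoint for this pairing form a ring of differential operators. The multiplicative group of the field is the abelianization of the group of units of this ring, and addition is recovered from characteristic polynomials. In higher transcendence degree the same ring is commutative, and it yields the field directly.

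Uncountability may look like an artifact of the proof. It is not. Over countable fields the solvable quotient behaves in the opposite way.

\begin{mainthm}\label{thmII}
Let $k$ be countable, and let $K,E$ be the function fields of smooth projective geometrically connected curves $X,Y$ over $k$.
\begin{enumerate}
\item Every isomorphism between the largest quotients of multiplicative type of $\pi_K$ and $\pi_E$ lifts to an isomorphism $\pi_K^\sol\simeq\pi_E^\sol$.
\item If $k$ is finite and $J_X,J_Y$ are the Jacobians, then
\[
\pi_K^\sol\simeq\pi_E^\sol\iff J_X(\kb)[p^\infty]\simeq J_Y(\kb)[p^\infty]\ \text{ as $\Gamma$-modules}.
\]
\end{enumerate}
\end{mainthm}

So for a global function field $\pi_K^\sol$ does not even determine the genus. By contrast, a number field is determined by the solvable quotient of its Galois group \cite{Uc79}. After treating the remaining base fields we obtain a complete answer to the solvable form of the conjecture.

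\begin{mainthm}\label{thmIII}
Every function field $K$ over $k$ is determined by $\pi_K^\sol$ if and only if $k$ is uncountable and has a finite extension of degree divisible by $p$.
\end{mainthm}

Theorem \ref{thmI} proves the original conjecture, but the negative statements concern only the solvable quotient. Over the other base fields, and in particular over finite fields, we do not decide the conjecture for the full group. Theorem \ref{thmII} shows that a proof there would have to use torsors under non-solvable group schemes.

Several ideas below have a history. Recovering a ring of scalars from a bilinear map goes back to Mal'cev and Myasnikov (see \cite{My90}). Recovering a function field from two-step nilpotent data is Bogomolov's program \cite{Bo91}, which concerns transcendence degree at least two. For Milnor K-theory modulo $p$ such a result is obtained in \cite{OAI26}, and the higher-dimensional case of Proposition \ref{ring} is in the same spirit. The one-dimensional case is an algebraic relative of Peetre's theorem \cite{Pe59}. For the question whether a complex curve is determined by its differential operators, see \cite{BW}. Theorem \ref{thmII} uses Iwasawa's back-and-forth method \cite{Iw53}. Solvable embedding problems for local torsors on curves over an algebraically closed field were studied by Otabe \cite{Ot19}. Over other fields there are obstructions in the Brauer group, and our main task is to prescribe all of them at once (Theorem \ref{realization}).

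Section \ref{sec1} extracts the pairing from $\pi_K^\sol$, and Section \ref{sec2} uses it to prove Theorem \ref{thmI}. Section \ref{sec3} solves the embedding problems. Theorems \ref{thmII} and \ref{thmIII} are deduced in Section \ref{sec4}.

\section{Heisenberg torsors and differential forms}\label{sec1}

Cohomology of schemes and stacks is flat cohomology. Let $K$ be a function field. For an algebraic extension $l/k$ put $K_l=K\otimes_kl$, and put $\Kb=K_{\kb}$. The ring $\Kb$ is a finite product of function fields over $\kb$, which we call its \emph{components}.

\begin{lem}\label{basechange}
If $l/k$ is algebraic and $G$ is a local group scheme over $l$, then
\[
\Hom_l(\pi_K\times_kl,G)=\Hl^1(K_l,G).
\]
In other words $\pi_K\times_kl=\pi^\LL(K_l/l)$. If $G$ is solvable, all these homomorphisms factor through $\pi_K^\sol\times_kl$.
\end{lem}

\begin{proof}
By a limit argument we may assume that $l/k$ is finite, hence \'etale. The Weil restriction $G'$ of $G$ is geometrically a product of conjugates of $G$. So it is local, and it is solvable if $G$ is. The two sides are $\Hom_k(\pi_K,G')$ and $\Hl^1(K,G')$.
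\end{proof}

Let $F$ be a function field over a perfect field. Write $Z_F\subseteq\Omega_F$ for the closed $1$-forms and $C\colon Z_F\to\Omega_F$ for the Cartier operator. There is an exact sequence \cite[\S9.2]{GS06}
\begin{equation}\label{brauer}
Z_F\xrightarrow{\ 1-C\ }\Omega_F\xrightarrow{\ \omega\mapsto[\omega]\ }\Br(F)[p]=\Hl^2(F,\mu_p)\arr0 .
\end{equation}
The truncated exponential gives a perfect pairing $\alpha_p\times\alpha_p\to\mu_p$. Using it as a cocycle, we get the Heisenberg groups
\[
1\arr\mu_p\arr\mathrm{Heis}_n\arr\alpha_p^n\times\alpha_p^n\arr1 .
\]
Recall that $\Hl^1(F,\alpha_p)=F/F^p$. Up to universal signs, the obstruction to lifting a torsor $(a_1,\dots,a_n,b_1,\dots,b_n)$ to $\mathrm{Heis}_n$ is
\begin{equation}\label{symbol}
\sum a_i\cup b_i=\Big[\sum a_i\,db_i\Big].
\end{equation}
Indeed, $\mathrm{Heis}_1$ acts on $\mathcal O(\alpha_p)$ by translations and multiplications. Twisting the endomorphism algebra of this representation by $(a,b)$ gives the algebra with relations $x^p=a$, $y^p=b$, $yx-xy=\pm1$ of \cite{KOS76}. Since $(xy)^p-xy=ab$, this is the cyclic algebra attached to $\pm ab\cdot db/b$.

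\begin{defn}
A form $\omega\in\Omega_{\Kb}$ is \emph{negligible} if there is a finite extension $l_0/k$, over which $\omega$ is defined, such that $[c\,\omega]=0$ in $\Br(K_l)$ for every finite extension $l/l_0$ and every $c\in l$. We write $\omega\equiv\omega'$ if $\omega-\omega'$ is negligible.
\end{defn}

Negligibility can be checked on each component. The negligible forms make up a $\Gamma$-stable $\kb$-subspace, which contains the exact forms. Set
\[
V_K=\Kb/\Kb^p=\Hom_{\kb}(\pi_K^\sol\times_k\kb,\alpha_p).
\]
For $a,b\in V_K$ the form $a\,db$ is well defined modulo exact forms.

\begin{prop}\label{invariance}
An isomorphism $\pi_E^\sol\to\pi_K^\sol$ induces a $\kb$-linear $\Gamma$-equivariant bijection $\sigma\colon V_K\to V_E$ such that
\[
\sum a_i\,db_i\equiv0\iff\sum\sigma(a_i)\,d\sigma(b_i)\equiv0 .
\]
\end{prop}

\begin{proof}
The map $\sigma$ is linear because $c\in\kb=\End(\alpha_p)$ acts on $V_K$ and $V_E$ as multiplication by $c^p$. By Lemma \ref{basechange} and \eqref{symbol}, the class $[c\sum a_i\,db_i]$ vanishes in $\Br(K_l)$ exactly when the homomorphism $(ca_i,b_i)_i\colon\pi_K^\sol\times_kl\to\alpha_p^{2n}$ lifts to $\mathrm{Heis}_n$.
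\end{proof}

\begin{lem}\label{negligible}
Let $F$ be a component of $\Kb$ and $\omega\in\Omega_F$.
\begin{enumerate}
\item If $F$ has transcendence degree one and $C^n\omega=0$ for some $n$, then $\omega$ is negligible.
\item If $F$ has transcendence degree one, $k$ has a finite extension of degree divisible by $p$, and $\omega$ is negligible, then all residues of $\omega$ vanish.
\item If $k$ is uncountable and $\omega$ is negligible, then $d\omega=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $c\omega=(1-C)\sum_{i<n}C^i(c\omega)$.

(2) Suppose that $r=\res_x\omega\neq0$. Enlarge $l_0$ so that $F$ and $x$ are defined over it. For $l/l_0$ finite and $c\in l$, write $c\omega=\theta-C\theta$ over $l$. Then $cr=s-s^{1/p}$, where $s=\res_x\theta\in l$. Hence no finite extension of $l_0$ has a cyclic extension of degree $p$.

On the other hand, a Sylow $p$-subgroup of $\Gamma$ is nontrivial, and it is torsion free by the Artin--Schreier theorem. So it meets $\Gal(\kb/l_0)$ nontrivially, and some open subgroup of $\Gal(\kb/l_0)$ has a quotient of order $p$. This is a contradiction.

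(3) The pair $(F,\omega)$ comes from a function field $F_0$ over a countable algebraically closed field $k_0\subset\kb$. Pick $c\in\kb\setminus k_0$ and an absolute value on $\kb$ which is trivial on $k_0$ and has $|c|>1$. Extend it to $F$ as the Gauss norm which is trivial on $F_0$. A $p$-basis $t_1,\dots,t_d$ of $F_0$ remains a $p$-basis of the residue field of $F$. Hence the monomials in the $t_i$ with exponents less than $p$ are an orthonormal basis of $F$ over $F^p$. Measuring forms by their coefficients with respect to the $dt_i$, we get
\[
|d\eta|\le|\eta|,\qquad|C\theta|\le|\theta|^{1/p}\qquad(\eta\in\Omega_F,\ \theta\in Z_F).
\]
Now write $c\omega=\theta-C\theta$ with $\theta$ closed. Since $|\omega|\le1$, we have $|\theta|\le|c|$. Therefore $|c|\,|d\omega|=|dC\theta|\le|c|^{1/p}$, and $|d\omega|<1$. As $d\omega$ is defined over $F_0$, it is zero.
\end{proof}

\section{Reconstruction of a function field}\label{sec2}

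In this section $k$ satisfies the hypotheses of Theorem \ref{thmI}. The letter $q$ denotes a power $p^n$ with $n\ge1$.

\begin{defn}
Let $\sR_K$ be the set of $\kb$-linear maps $T\colon V_K\to V_K$ for which there is a $\kb$-linear map $T^*\colon V_K\to V_K$ with
\begin{equation}\label{adjoint}
a\,d(Tb)\equiv(T^*a)\,db\qquad\text{for all }a,b\in V_K.
\end{equation}
\end{defn}

This is a $\kb$-algebra with a semilinear action of $\Gamma$. By Proposition \ref{invariance} it depends only on $\pi_K^\sol$. For a component $F$ of $\Kb$ put $V_F=F/F^p$.

\begin{prop}\label{ring}
We have $\sR_K=\prod_F\sR_F$, the product being over the components of $\Kb$, where
\[
\sR_F=\begin{cases}\bigcup_q\End_{F^q}(V_F)&\text{if $K$ has transcendence degree one,}\\ F^p&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Let $T\in\sR_K$ and $b\in V_F$, and let $b'$ be the projection of $Tb$ to another component $F'$. By \eqref{adjoint}, the form $a\,db'$ is negligible for all $a\in F'$. By Lemma \ref{negligible} not every form on $F'$ is negligible, so $b'=0$. We may therefore work with a single component $F$.

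\emph{Transcendence degree one.} For $q=p^n$ consider the skew-symmetric pairing
\[
\beta\colon V_F\times V_F\arr\Omega_F,\qquad\beta(a,b)=C^n(a\,db).
\]
It is $F^q$-bilinear if we let $f^q$ act on the line $\Omega_F$ as multiplication by $f$. It is nondegenerate because $C$ is surjective. So every $F^q$-linear $T$ has an adjoint with respect to $\beta$, and \eqref{adjoint} holds by Lemma \ref{negligible}(1).

Conversely, let $T$ satisfy \eqref{adjoint}, and fix $t\in F$ with $dt\ne0$. At almost every point $x$ of the curve of $F$, the function $t-t(x)$ is a uniformizer. For such $x$ choose $g_x\in F$ representing $T^*(1/(t-t(x)))$. By Lemma \ref{negligible}(2),
\begin{equation}\label{evaluation}
\frac{d(Tb)}{dt}(x)=\res_x(g_x\,db)
\end{equation}
whenever $d(Tb)$ is regular at $x$. The curve has uncountably many points. Hence there are a power $q$ and an infinite set $\Sigma$ of points such that $g_x$ has a pole of order at most $q$ at $x$, for all $x\in\Sigma$.

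Let $f\in F$ and $b\in V_F$. For almost all $x\in\Sigma$, the form $db$ is regular at $x$ and $f^q-f(x)^q$ vanishes there to order at least $q$. Thus
\[
\res_x(g_xf^q\,db)=f(x)^q\res_x(g_x\,db).
\]
By \eqref{evaluation}, the forms $d(T(f^qb))$ and $f^qd(Tb)$ agree at infinitely many points, so they are equal. This shows that $T$ is $F^q$-linear.

\emph{Transcendence degree $d\ge2$.} Multiplication by an element of $F^p$ is its own adjoint. Conversely, let $T$ satisfy \eqref{adjoint}. By Lemma \ref{negligible}(3),
\begin{equation}\label{wedge}
da\wedge d(Tb)=d(T^*a)\wedge db\qquad\text{for all }a,b.
\end{equation}
We claim that $db\wedge d(Tb)=0$. If $d\ge3$, this follows on multiplying \eqref{wedge} by $db$. If $p>2$, compare \eqref{wedge} for $b$ and $b^2$ to get $d(T(b^2))=2b\,d(Tb)$, and differentiate. If $p=d=2$, then $V_F$ has an $F^2$-basis $t_1,t_2,t_1t_2$, and one sees on this basis that $\bigwedge^2_{F^2}V_F\to\Omega_F^2$ is injective. So $a\wedge Tb=T^*a\wedge b$ in $\bigwedge^2V_F$. Multiplying by $b$ gives $a\wedge Tb\wedge b=0$ for all $a$, and the claim follows.

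Thus $d(Tb)=\lambda(b)\,db$ with $\lambda(b)\in F$, for all $b\neq0$. By additivity, $\lambda(a)=\lambda(a+b)=\lambda(b)$ when $da\wedge db\ne0$. Since $d\ge2$, it follows that $\lambda=\lambda(b)$ is independent of $b$. Differentiating gives $d\lambda\wedge db=0$ for all $b$, so $\lambda\in F^p$.
\end{proof}

Let $F$ be a function field of transcendence degree one over $\kb$. For $T\in\End_{F^q}(V_F)$ put
\[
\delta_F(T)=\big({\det}_{F^q}T\big)^{1/q}\in F .
\]
This does not depend on $q$, since the norm from $F^q$ to $F^{pq}$ is the $p$-th power map. The homomorphism $\delta_F\colon\sR_F^*\to F^*$ is surjective. Its kernel is a union of special linear groups, so it is the commutator subgroup of $\sR_F^*$.

\begin{prop}\label{determinant}
Let $F,F'$ be function fields of transcendence degree one over $\kb$, and let $\Phi\colon\sR_F\to\sR_{F'}$ be an isomorphism of $\kb$-algebras. Let $\varphi\colon F^*\to F'^*$ be the group isomorphism defined by $\varphi\circ\delta_F=\delta_{F'}\circ\Phi$. Then $\varphi$ is the restriction of a $\kb$-isomorphism of fields.
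\end{prop}

\begin{proof}
For $c\in\kb^*$ we have $\delta_F(c)=c^{(p-1)/p}=\delta_{F'}(c)$. Hence $\varphi$ is the identity on $\kb^*$.

Choose an idempotent $e\in\End_{F^p}(V_F)$ of rank one, and put $U=\Phi(e)V_{F'}$. The formula $\iota(f)=\Phi(f^pe)$ defines an action of the field $F$ on $U$. As $F$ is finitely generated over $\kb$, there is a $q$ such that $\Phi(e)$ and all the $\iota(f)$ are $F'^q$-linear. Let $m=\dim_{F'^q}U$. Since $\delta_F(1-e+f^pe)=f$, we have
\[
\varphi(f)^q={\det}_{F'^q}(\iota(f)\mid U).
\]
The operators $\iota(f)$ commute, so they can be triangularized simultaneously over an algebraic closure $\bar F'$ of $F'$. The diagonal entries are ring homomorphisms in $f$. They have the form $\tau_j(f)^p$ for $\kb$-embeddings $\tau_1,\dots,\tau_m\colon F\to\bar F'$. Taking $f\in\kb^*$ shows that $q=pm$. Therefore $m$ is a power of $p$ and
\begin{equation}\label{norm}
\varphi(f)^m=\prod_{j=1}^m\tau_j(f).
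\end{equation}

In the same way, $\varphi^{-1}(g)^{m'}=\prod_{i=1}^{m'}\tau_i'(g)$ for $\kb$-embeddings $\tau'_i\colon F'\to\bar F$, which we extend to $\bar F'$. Combining the two formulas gives $f^{mm'}=\prod_{i,j}\tau_i'\tau_j(f)$. Apply this to $f-c$, for $f\notin\kb$ and $c\in\kb$:
\[
(f-c)^{mm'}=\prod_{i,j}\big(\tau'_i\tau_j(f)-c\big).
\]
This is an identity of polynomials in $c$, so $\tau_i'\tau_j(f)=f$ for all $i,j$. Since $\tau'_1$ is injective, all the $\tau_j$ coincide. Then \eqref{norm} says that $\varphi=\tau_1$ on $F^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
By Proposition \ref{invariance}, an isomorphism $\pi_E^\sol\to\pi_K^\sol$ induces a $\Gamma$-equivariant isomorphism of $\kb$-algebras $\Phi\colon\sR_K\to\sR_E$. We apply Proposition \ref{ring}.

If these algebras are commutative, both fields have transcendence degree at least two, and $f\mapsto\Phi(f^p)^{1/p}$ is a $\kb$-isomorphism $\Kb\to\bar E$. Otherwise both fields have transcendence degree one. Each $\sR_F$ is an increasing union of simple rings, hence simple, so $\Phi$ matches the factors. Proposition \ref{determinant} then gives a $\kb$-isomorphism $\Kb\to\bar E$.

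In both cases the isomorphism is canonically attached to $\Phi$. So it commutes with $\Gamma$, and descends to a $k$-isomorphism $K\to E$. The construction respects composition, and it returns $\psi$ when the isomorphism of groups is induced by $\psi\in\Isom_k(K,E)$. Finally, an isomorphism $\pi_E\simeq\pi_K$ induces one between the solvable quotients, so the conjecture follows.
\end{proof}

\section{Solvable embedding problems}\label{sec3}

From now on $k$ is any perfect field of characteristic $p$, and $K$ is the function field of a smooth projective geometrically connected curve $X$. By Lemma \ref{basechange}, the character module of $\pi_K$ is
\[
M_K=\Hl^1(\Kb,\mu_{p^\infty})=\Kb^*\otimes\Q_p/\Z_p .
\]
To a homomorphism $\pi_K\to G$ we shall attach an invariant which controls its lifts to all central extensions of $G$ by groups of multiplicative type. These extensions vary in algebraic families, and we have to keep track of this.

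We therefore work with abelian sheaves on the \emph{perfect site} of $k$. Its objects are the perfections $S$ of affine $k$-schemes of finite type, and its topology is the \'etale one. Commutative perfect algebraic groups form an abelian category, which embeds exactly in the category of sheaves, and in which exactness is detected on $\kb$-points (see \cite[\S2]{Mi76}). Discrete $\Gamma$-modules are viewed as \'etale group schemes. For a $k$-vector space $W$ we write $\ul W$ for the sheaf $S\mapsto W\otimes_k\mathcal O(S)$, and we put $K_S=K\otimes_k\mathcal O(S)$.

We will use Breen's theorem \cite{Br81} (see also \cite[Appendix A]{Ma22}): \emph{in the category of sheaves of $\F_p$-vector spaces on the perfect site, $\Ext^i(\Ga,\Ga)=0$ for all $i>0$.} Since $\Ext^i(\Ga,-)$ commutes with filtered colimits, the second $\Ga$ may be replaced by any $\ul W$.

For an algebraic stack $Z$ over $k$, let $\RR(Z)$ be the complex $S\mapsto R\Gamma(Z\times S,\mu_{p^\infty})$ in the derived category of sheaves.

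\begin{lem}\label{complexes}
\begin{enumerate}
\item We have $\RR(\Spec K)=M_K[-1]$, and there is an exact sequence
\begin{equation}\label{AM}
0\arr M_K[p]\arr\ul{\Omega_K}\xrightarrow{\ 1-C\ }\ul{\Omega_K}\arr0 .
\end{equation}
\item If $G$ is local, the cohomology sheaves $\sH^i(G)$ of $\RR(\Bi G)$ are perfect algebraic groups, and $\sH^0(G)=0$. The $\kb$-points of $\sH^1(G)$ are the characters of $G_{\kb}$, and those of $\sH^2(G)$ are the classes of central extensions of $G_{\kb}$ by $\Gm$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the Cartier sequence for a smooth curve over a perfect base \cite[\S1]{Mi76}, the complex $R\Gamma(K_S,\mu_p)$ is given by the endomorphism $1-C$ of $\ul{\Omega_K}(S)$, placed in degrees $1$ and $2$. Here $C(\omega\otimes r)=C\omega\otimes r^{1/p}$. The space $\Omega_K$ is the union of the finite-dimensional $C$-stable spaces $W=\Hl^0(X,\Omega(D))$ with $D\ge0$. On each $\ul W$ the map $1-C$ has finite kernel, hence is surjective. So the cohomology with coefficients in $\mu_p$ is an \'etale group scheme placed in degree one. By d\'evissage the same holds for $\mu_{p^\infty}$, and we identify the group by its $\kb$-points.

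(2) The kernel of $\Gm(G^n\times S)\to\Gm(S)$ is killed by a power of $p$, and it has a finite filtration with quasi-coherent quotients. Also $R\Gamma(S,\mu_{p^\infty})=0$, because $S$ is perfect. It follows that $R\Gamma(G^n\times S,\mu_{p^\infty})$ is this kernel, placed in degree zero. Thus $\RR(\Bi G)$ is the complex of Hochschild cochains $G^n\to\Gm$ with value $1$ at the origin. Its terms are perfect unipotent algebraic groups.
\end{proof}

\begin{defn}
For a local group scheme $G$ put $\RR_G=\tau_{\le2}\RR(\Bi G)$. The \emph{type} of a homomorphism $\rho\colon\pi_K\to G$ is the morphism
\[
\rho^*\colon\RR_G\arr M_K[-1]
\]
in the derived category induced by the corresponding torsor $\Spec K\to\Bi G$.
\end{defn}

On $\sH^1$ the type is the pullback of characters, so it is injective there when $\rho$ is surjective. For solvable groups this is the only constraint.

\begin{thm}\label{realization}
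Let $G\to H$ be a surjection of local group schemes with solvable kernel, and let $\gamma\colon\pi_K\to H$ be surjective. Let $u\colon\RR_G\to M_K[-1]$ be a morphism which is injective on $\sH^1$ and whose composite with $\RR_H\to\RR_G$ is $\gamma^*$. Then $\gamma$ lifts to a surjection $\rho\colon\pi_K\to G$ of type $u$.
\end{thm}

When the kernel is unipotent, the type depends quadratically on the lift. We will make the dependence linear by moving the lift along a single copy of $\alpha_p$, defined over $K$. The next three lemmas show that this is enough.

\begin{lem}\label{Balpha}
The trivial torsor gives a decomposition
\[
\tau_{\le2}\RR(\Bi\alpha_p\times\Spec K)=M_K[-1]\oplus\ul{K/K^p}[-2].
\]
\end{lem}

\begin{proof}
The complement of $M_K[-1]$ is the reduced cohomology of $\Bi\alpha_p$ over $K_S$. As in Lemma \ref{complexes}(2), it can be computed with coefficients in $\Gm$. In degree one it is $\alpha_p(K_S)=0$, and in degree two it classifies central extensions of $\alpha_p$ by $\Gm$. The commutator of such an extension has the form $\exp(cxy)$, where $c$ is the bracket of an element of the Lie algebra with itself. So $c=0$ and the extension is commutative. By Cartier duality, commutative extensions are classified by $\Hl^1(K_S,\alpha_p)=\ul{K/K^p}(S)$.
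\end{proof}

An $\alpha_p$-torsor $b\in K/K^p$ is a section of $\Bi\alpha_p\times\Spec K$ over $\Spec K$. Pullback along it has the form $(\mathrm{id},\epsilon_b)$, with
\[
\epsilon_b\in\Ext^1(\ul{K/K^p},M_K).
\]

\begin{lem}\label{generic}
Let $W\subset K/K^p$ be a finite-dimensional $k$-subspace, $A\subseteq\ul W$ a closed subgroup, and $\epsilon\in\Ext^1(A,M_K)$. Then the set of $b$ with $\epsilon_b|_A=\epsilon$ contains an affine $k$-subspace of $K/K^p$ of infinite dimension.
\end{lem}

\begin{proof}
The sheaf $M_K$ is $p$-divisible. So for a sheaf $B$ killed by $p$ we have $\Ext^i(B,M_K)=\Ext^i_{\F_p}(B,M_K[p])$. If $B$ is a vector group, Breen's theorem and \eqref{AM} give
\[
\Ext^1(B,M_K)=\Hom(B,\ul{\Omega_K})/(1-C),\qquad\Ext^2(B,M_K)=0 .
\]
Since $\ul W/A$ is a vector group, $\epsilon$ extends to $\ul W$. We may thus assume that $A=\ul W$.

We claim that $\epsilon_b|_{\ul W}$ is, up to a universal sign, the class of the homomorphism $a\mapsto b\,da$. An extension of the connected group $S=\ul W$ by an \'etale group is determined by its underlying torsor, which is an element of $\Hl^1(S,M_K)=\Hl^2(K_S,\mu_{p^\infty})$. For $\epsilon_b$ this element is $\pm a\cup b$, where $a$ is the tautological section. The ring $K_S$ is an increasing union of polynomial rings over $K$, so $\Hl^2(K_S,\mu_{p^\infty})$ injects into the Brauer group of its fraction field. The claim now follows from \eqref{symbol}.

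A homomorphism $\Ga\to\ul{\Omega_K}$ is a finite sum of maps $s\mapsto\omega\otimes s^{p^j}$ with $j\in\Z$. Modulo $1-C$, such a map equals $s\mapsto C\omega\otimes s^{p^{j-1}}$. Since $C$ is surjective on $\Omega_K$, every class is represented by a linear map. Moreover, a linear map with values in $\ker C^n$ represents zero. Let $a_1,\dots,a_r$ be a basis of $W$. We are reduced to solving, for given $\eta_i\in\Omega_K$ and some $n$, the equations
\begin{equation}\label{linear}
C^n(b\,da_i)=C^n(\eta_i),\qquad i=1,\dots,r.
\end{equation}
The $da_i$ are linearly independent over $k=\bigcap_nK^{p^n}$, hence over $K^q$ for all large $q=p^n$. The pairing $(b,\omega)\mapsto C^n(b\omega)$ between the $K^q$-vector spaces $K$ and $\Omega_K$ is perfect. So the solutions of \eqref{linear} form an affine $K^q$-subspace of $K$ of codimension $r$. For large $q$, its image in $K/K^p$ has positive dimension over $K^q$, hence infinite dimension over $k$.
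\end{proof}

Now let $N\simeq\alpha_p^n$ be a normal subgroup of a local group scheme $G$. Put
\[
H=G/N,\qquad\fn=\Lie N,\qquad A=\operatorname{coker}\big(\sH^2(H)\to\sH^2(G)\big).
\]
Let $Q$ be the torsor of a \emph{surjective} homomorphism $\pi_K\to G$, and denote twisting by $Q$ with a subscript. A nonzero vector $x\in\fn_Q$ defines an embedding of $\alpha_p$ in $N_Q\subseteq\ul{\Aut}(Q)$ over $K$, hence a morphism
\[
g_x\colon\Bi\alpha_p\times\Spec K\arr\Bi G .
\]
Its composite with $\Bi G\to\Bi H$ factors through $\Spec K$. Therefore $g_x$ induces on $\sH^2$ a homomorphism $\lambda_x\colon A\to\ul{K/K^p}$.

\begin{lem}\label{line}
There is an $x$ for which $\lambda_x$ is injective.
\end{lem}

\begin{proof}
Let $\xi\in\sH^2(G)(\kb)$ be the class of a central extension $\tilde G$. Let $\tilde\fn$ be the Lie algebra of the preimage of $N$ in $\tilde G$. It is a representation of $G_{\kb}$, and an extension of $\fn\otimes\kb$ by $\Lie\Gm=\kb z$, where $z^{[p]}=z$. Fix a $K$-basis $e_1,\dots,e_n$ of $\fn_Q$, and lift it to elements $\tilde e_i\in\tilde\fn_Q$. Write
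\[
\tilde e_i^{[p]}=a_iz,\qquad[\tilde e_i,\tilde e_j]=a_{ij}z\qquad(a_i,a_{ij}\in\Kb).
\]
We can make these choices once for the universal $2$-cocycle, which is defined over an object of the perfect site. So we may assume that the $a_i$ and $a_{ij}$ lie in a finite-dimensional $\kb$-subspace $\Lambda\subset\Kb$ which does not depend on $\xi$.

For $x=\sum x_ie_i$, Jacobson's formula gives $(\sum x_i\tilde e_i)^{[p]}=s(x)z$, where
\[
s(x)=\sum_ia_ix_i^p\quad(p>2),\qquad s(x)=\sum_ia_ix_i^2+\sum_{i<j}a_{ij}x_ix_j\quad(p=2).
\]
If $\lambda_x(\xi)=0$, then $x$ has a lift killed by the $p$-map. Hence $s(x)\in\Kb^p$, that is, $ds(x)=0$.

Let $t\in K$ be a uniformizer at some point of $X_{\kb}$, and let $v$ be the valuation at this point. For integers $m'\gg m\gg0$ take
\[
x_i=t^{\,p3^im'}\big(1+t^{\,pim+1}\big).
\]
The terms of $ds(x)$ are the $x_i^p\,da_i$ and, if $p=2$, the forms
\[
x_ix_j\big(da_{ij}+a_{ij}\,d\log(x_ix_j)\big),\qquad i<j.
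\]
The valuation $v$ is bounded on the nonzero elements of $\Lambda$ and of $d\Lambda$, while $v(d\log(x_ix_j))=pim$. So, for $m$ large, the expression in parentheses is nonzero whenever $a_{ij}\ne0$, and its valuation is then bounded independently of $m'$ and $\xi$. For $m'$ large, the nonzero terms of $ds(x)$ therefore have distinct valuations. With this $x$, which does not depend on $\xi$, the equality $\lambda_x(\xi)=0$ implies that every $a_i$ is a $p$-th power and, if $p=2$, that every $a_{ij}$ is zero.

Assume that $\lambda_x(\xi)=0$. Then the $p$-map of $\tilde\fn_Q$ is additive, and its kernel is the hyperplane $U$ spanned by the $\tilde e_i-a_i^{1/p}z$. The torsor $Q$ is trivial over $\Kb^\perf$. So the $p$-map of $\tilde\fn$ is additive too, and its kernel is a hyperplane $\mathfrak u$ with
\[
U\otimes_{\Kb}\Kb^\perf=\mathfrak u\otimes_{\kb}\Kb^\perf .
\]
By \cite[\S\S1--2]{RTZ}, a representation of $\pi^\LL(\Kb/\kb)$ is the same as a $\Kb$-vector space and a $\kb$-vector space, together with an isomorphism between them over $\Kb^\perf$. Thus $\mathfrak u$ is a subrepresentation of $\tilde\fn$. As $\pi^\LL(\Kb/\kb)\to G_{\kb}$ is surjective, $\mathfrak u$ is stable under $\tilde G$. It is then the Lie algebra of a normal subgroup $N'\subset\tilde G$ of height one, which maps isomorphically onto $N_{\kb}$. So $\xi$ is pulled back from the extension $\tilde G/N'$ of $H_{\kb}$, and its image in $A$ is zero.
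\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
By induction on the order of the kernel $N$, we may assume that $N$ is a minimal normal subgroup of $G$. Its derived subgroup and its Frobenius kernel are normal in $G$, so $N$ is commutative of height one. The span of the image of the $p$-map of $\Lie N$ is stable under $G$, so it is everything or zero. Accordingly, $N$ is of multiplicative type or $N\simeq\alpha_p^n$.

\emph{The multiplicative case.} Let $\hat N$ be the character module of $N$. Since $G$ is connected, $N$ is central. For the same reason, the preimage of $N_{\kb}$ in a central extension of $G_{\kb}$ by $\Gm$ is a central subgroup of multiplicative type, and it splits. Hence $\RR_N=\hat N[-1]$, and the inflation--restriction sequence reads
\[
0\to\sH^1(H)\to\sH^1(G)\to\hat N\to\sH^2(H)\to\sH^2(G)\to0 .
\]
In other words, inflation and restriction form a distinguished triangle
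\[
\RR_H\arr\RR_G\xrightarrow{\ r\ }\hat N[-1].
\]

For any $Z$ we have $R\Gamma(Z,N)=R\Hom(\hat N,\RR(Z))$, because $\mu_{p^\infty}$ is divisible. So the class of the extension $G$ in $\Hl^2(\Bi H,N)$ is a morphism $c\colon\hat N[-2]\to\RR_H$, and $c$ becomes zero in $\RR_G$. As $\gamma^*$ factors through $\RR_G$, the obstruction $\gamma^*c\in\Hl^2(K,N)$ vanishes. Thus $\gamma$ has a lift $\rho_0$. By the triangle, $u-\rho_0^*=\nu^*r$ for some
\[
\nu\in\Hom_k(\pi_K,N)=\Hom_\Gamma(\hat N,M_K).
\]
The analogous triangle for $G\times N\to G$ shows that $\RR_{G\times N}=\RR_G\oplus\hat N[-1]$. In this decomposition the multiplication $G\times N\to G$ induces $(\mathrm{id},r)$. Hence the product $\rho=\rho_0\nu$ has type $\rho_0^*+\nu^*r=u$.

The image $G'$ of $\rho$ satisfies $G'N=G$. So $G'$ is normal and $G/G'$ is of multiplicative type. Since $u$ is injective on characters, $G'=G$.

\emph{The unipotent case.} The twist $N_\gamma$ of $N$ by $\gamma$ is isomorphic to $\alpha_p^n$ over $K$, as $\ul{\Aut}(\alpha_p^n)=\mathrm{GL}_n$. Therefore $\Hl^2(K,N_\gamma)=0$, and the lifts of $\gamma$ form an affine space under $\Hl^1(K,N_\gamma)\simeq(K/K^p)^n$. The image of a lift meets $N$ in a normal subgroup of $G$. So a lift which is not surjective has the form $s\circ\gamma$, for a section $s\colon H\to G$. Two sections differ by a $1$-cocycle $H\to N$, and these cocycles form a finite-dimensional $k$-vector space. Hence the non-surjective lifts lie in a finite-dimensional affine subspace. In particular there is a surjective lift $\rho_0$.

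Since $N_{\kb}$ has no nontrivial characters, $\sH^1(H)=\sH^1(G)$ and $\sH^2(H)\to\sH^2(G)$ is injective. This gives a distinguished triangle
\[
\RR_H\arr\RR_G\xrightarrow{\ r\ }A[-2],
\]
so $u-\rho_0^*=\epsilon r$ for some $\epsilon\in\Ext^1(A,M_K)$. Apply Lemma \ref{line} to the torsor of $\rho_0$. The resulting map $\lambda_x$ identifies $A$ with a closed subgroup of $\ul W$, for some finite-dimensional $W\subset K/K^p$.

Composing an $\alpha_p$-torsor $b$ with $g_x$ gives a lift $\rho_b$ of $\gamma$. The map $b\mapsto\rho_b$ is an affine embedding, because $\alpha_p$ is a direct factor of $N_\gamma$. In the decomposition of Lemma \ref{Balpha} we have $g_x^*=(\rho_0^*,\lambda_xr)$. Indeed, a morphism from $\RR_G$ to a sheaf placed in degree two is determined by its effect on $\sH^2$. Therefore
\[
\rho_b^*=\rho_0^*+\epsilon_b\lambda_xr .
\]
By Lemma \ref{generic}, we have $\rho_b^*=u$ for all $b$ in an affine subspace of infinite dimension. Some of these lifts are surjective.
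\end{proof}

\section{The solvable quotient in transcendence degree one}\label{sec4}

Let $E$ be the function field of a second smooth projective geometrically connected curve $Y$.

\begin{proof}[Proof of Theorem \ref{thmII}(1)]
The given isomorphism amounts to an isomorphism of $\Gamma$-modules $\theta\colon M_K\to M_E$. Say that two surjections $\gamma\colon\pi_K\to H$ and $\gamma'\colon\pi_E\to H$ onto a solvable local group scheme are \emph{matched} if $\gamma'^*=\theta\gamma^*$. The surjections onto the trivial group are matched.

Suppose that $\gamma,\gamma'$ are matched, and let $\rho\colon\pi_K\to G$ be a finite solvable quotient through which $\gamma$ factors. Apply Theorem \ref{realization} over $E$ with $u=\theta\rho^*$. It gives a lift $\rho'$ of $\gamma'$ which is matched with $\rho$. The same holds with $K$ and $E$ exchanged.

As $k$ is countable, each of $\pi_K$ and $\pi_E$ has countably many finite quotients. Alternating between the two fields, we build a tower of matched pairs which dominates every finite solvable quotient on both sides. Its limit is an isomorphism $\pi_K^\sol\simeq\pi_E^\sol$ which induces $\theta$ on characters.
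\end{proof}

It remains to understand the module $M_K$. Put $L_K=(\Kb^*/\kb^*)\otimes\Z_p$, so that $M_K=L_K\otimes\Q_p/\Z_p$, and put $P_X=\Div^0(X_{\kb})\otimes\Z_p$. Let $\mathbb U$ be the direct sum of countably many copies of $\Z_p[\Gamma/\Gamma']$, for each open subgroup $\Gamma'\subseteq\Gamma$.

\begin{lem}\label{swindle}
If $k$ is countable and $X$ has a divisor of degree one, then
\[
\mathbb U\oplus P_X\simeq\mathbb U,\qquad L_K\oplus\mathbb U\simeq L_K .
\]
\end{lem}

\begin{proof}
The module $P_X$ is a direct summand of the permutation module $\Div(X_{\kb})\otimes\Z_p$, hence of $\mathbb U$. Since $\mathbb U$ is a countable sum of copies of itself, the first isomorphism is Eilenberg's swindle.

For the second, it is enough to show that $\mathbb U$ is a direct summand of $L_K$. The curve has a closed point of degree prime to $p$. By Riemann--Roch there is therefore a $t\in K$ with $[K:k(t)]$ prime to $p$. The norm shows that $L_{k(t)}=\Z_p[\mathbb A^1(\kb)]$ is a direct summand of $L_K$. If $k$ is infinite, every finite extension of $k$ is the residue field of infinitely many closed points of $\mathbb A^1$. If $k$ is finite, there are closed points of every degree, and $\Z_p[\Z/n]$ is a direct summand of $\Z_p[\Z/nm]$ for all $m$ prime to $p$. In both cases $\mathbb U$ is a direct summand of $L_{k(t)}$.
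\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}(2)]
Put $A_X=J_X(\kb)[p^\infty]$. As $k$ is finite, the curves have divisors of degree one, $L_K=\Kb^*\otimes\Z_p$, and there are exact sequences
\[
0\to L_K\to P_X\to A_X\to0,\qquad0\to A_X\to M_K\to P_X\otimes\Q_p/\Z_p\to0 .
\]

Let $\phi\in\Gamma$ be the Frobenius. By Lang's theorem $\phi^n-1$ is surjective on $A_X$ for all $n\geq1$. On the other hand, an element of $(\phi^n-1)(P_X\otimes\Q_p/\Z_p)$ has coefficient zero at every point fixed by $\phi^n$. It follows that $A_X=\bigcap_n(\phi^n-1)M_K$. So $\pi_K^\sol$ determines $A_X$.

Conversely, suppose that $A_X\simeq A_Y$. By Hilbert's Theorem 90, $\Hl^1(\Gamma',L_K)=0$ for every open subgroup $\Gamma'$. Since $P_Y$ is a direct summand of a permutation module, every extension of $P_Y$ by $L_K$ splits. The same holds for $P_X$ and $L_E$. Applying this to the fibre product of $P_X$ and $P_Y$ over $A_X\simeq A_Y$, we get $L_K\oplus P_Y\simeq L_E\oplus P_X$. Add $\mathbb U$ to both sides. By Lemma \ref{swindle} we find $L_K\simeq L_E$. Hence $M_K\simeq M_E$, and part (1) applies.
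\end{proof}

\begin{ex}\label{prankzero}
Let $k$ be countable, and suppose that $X$ has a rational point and $p$-rank zero. Then $J_X(\kb)$ is uniquely $p$-divisible, so $M_K\simeq P_X\otimes\Q_p/\Z_p$. By Lemma \ref{swindle},
\[
M_K\simeq M_K\oplus(\mathbb U\otimes\Q_p/\Z_p)\simeq\mathbb U\otimes\Q_p/\Z_p .
\]
This does not depend on $X$, so $\pi_K^\sol\simeq\pi_{k(t)}^\sol$. The example applies to the curves $y^p-y=x^n$ with $n$ prime to $p$, which have genus $(p-1)(n-1)/2$.
\end{ex}

One class of base fields is left.

\begin{prop}\label{primetop}
If $k$ is uncountable and all its finite extensions have degree prime to $p$, then $\pi_K^\sol\simeq\pi_E^\sol$ for any two curves $X,Y$ as above.
\end{prop}

\begin{proof}
Let $\kappa$ be the cardinality of $k$. Call a pro-local group scheme \emph{small} if it is a cofiltered limit of fewer than $\kappa$ finite quotients. Let $\gamma\colon\pi_K\to\Pi$ be a small quotient. Let $\Pi'\to\Pi$ be a surjection of pro-local group schemes whose kernel $N$ is a finite commutative minimal normal subgroup. We claim that $\gamma$ lifts to a surjection onto $\Pi'$.

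The extension is pulled back from a finite quotient of $\Pi$. As in the proof of Theorem \ref{realization}, either $N\simeq\alpha_p^n$, or $N$ is central of multiplicative type and killed by $p$. In the first case $\Hl^2(K,N_\gamma)=0$, and $\Hl^1(K,N_\gamma)\simeq(K/K^p)^n$ has dimension $\kappa$ over $k$. In the second case $\Hl^2(K,N)=\Hl^1(\Gamma,\Hom(\hat N,M_K))=0$, since $\Gamma$ has order prime to $p$. Moreover $\Hl^1(K,N)=\Hom_\Gamma(\hat N,M_K)$ has dimension $\kappa$ over $\F_p$. Indeed $M_K$ contains $M_{k(t)}$ for any separating element $t$, and $\mathbb A^1$ has $\kappa$ closed points with any given residue field.

In both cases the lifts form an affine space of dimension $\kappa$. The non-surjective ones come from sections of $\Pi'\to\Pi$. As $\Pi$ is small, they lie in an affine subspace of smaller dimension. This proves the claim, which holds for $E$ as well.

Each of $\pi_K$ and $\pi_E$ has $\kappa$ finite solvable quotients. We repeat the back-and-forth construction of Theorem \ref{thmII}(1) by transfinite induction of length $\kappa$, using the claim in place of Theorem \ref{realization} and ignoring types. At limit ordinals we take inverse limits. The common quotient at each stage before $\kappa$ is small, so the construction goes through.
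\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIII}]
The condition is sufficient by Theorem \ref{thmI}. Suppose that it fails, and let $K$ be the function field of $y^p-y=x^n$, where $n\ge3$ is prime to $p$. Then $K$ has positive genus, so it is not isomorphic to $k(t)$. Yet $\pi_K^\sol\simeq\pi_{k(t)}^\sol$, by Example \ref{prankzero} if $k$ is countable and by Proposition \ref{primetop} otherwise.
\end{proof}

\end{document}
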